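\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{standingassumption*}{Standing assumptions}

\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\P{{\mathcal P}}
\def\M{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\C{{\mathcal C}}
\def\CC{{\mathfrak C}}
\def\FF{{\mathfrak F}}
\def\UU{{\mathfrak U}}

\title[Large deviations for Nash equilibria]{A Short Proof of the Large
Deviation Principle for Nash Equilibria in Large Static Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
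We give a short proof of the large deviation principle of Lacker and Ramanan
for the set of Nash equilibria of a large anonymous game with independent and
identically distributed types. The theorem is obtained in full generality, with
approximate equilibria allowed and no uniqueness assumed. We pool the
equilibria of all games with at least $k$ agents into one deterministic set of
measures, and show that the closures of these sets decrease to the set of
Cournot-Nash equilibria. Projecting onto the type marginal then gives a single
inclusion of events, from which both bounds follow by Sanov's theorem. No common
embedding of the finite and nonatomic games, maximum theorem, contraction
principle or exponential equivalence is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model Description}

We work with the static game of Lacker and Ramanan \cite{LR}. Each of $n$ agents
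has a type $w_i$ in a space $\W$ and picks an action $x_i$ in a space $\X$,
subject to a constraint $x_i \in \C(w_i)$. The population is summarized by its
\emph{type-action distribution}
\[
e_n(\vec{w},\vec{x}) := \frac1n\sum_{i=1}^n \delta_{(w_i,x_i)},
\]
and when this distribution is $m$, agent $i$ pays the cost $F(m,w_i,x_i)$. For
$\epsilon \ge 0$, call $\vec{x} \in \X^n$ an \emph{$\epsilon$-Nash equilibrium}
for $\vec{w} \in \W^n$ if, with $m = e_n(\vec{w},\vec{x})$, every $i$ satisfies
$x_i \in \C(w_i)$ and
\begin{equation}\label{eq:nash}
F(m,w_i,x_i) \le
F\Big(m + \tfrac1n\big(\delta_{(w_i,y)} - \delta_{(w_i,x_i)}\big), w_i, y\Big)
+ \epsilon \quad \text{for all } y \in \C(w_i).
\end{equation}
The case $\epsilon = 0$ gives the pure-strategy Nash equilibria. The types will
be i.i.d., so that the equilibrium type-action distributions form a random set
of measures.

\subsection{Discussion of Results and Related Work}

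The main theorem of \cite{LR} is a large deviation principle (LDP) for this
random set. Its rate function is expressed through relative entropy and the
Cournot-Nash equilibria of a nonatomic game in the style of Mas-Colell
\cite{MasColell}. When those equilibria are unique, the theorem implies an LDP
for any sequence of Nash equilibria. Our purpose is to give a simpler proof of
these two results, which are restated as Theorems \ref{th:set} and
\ref{th:sequence}.

The only earlier proof known to us is the original one
\cite[Section 3.1, Lemma A.1 and Theorem 3.6]{LR}.\footnote{Numbered references
to \cite{LR} follow the arXiv version.} Later large deviation results such as
\cite{DLR,LuoTangpi,Saldi} concern dynamic games, and follow one strategy profile
for each $n$. The original proof, building on Housman \cite{Housman}, embeds the
finite and nonatomic games in one parameter space, whose points consist of a type
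distribution, an error tolerance and an agent size. It then shows that the
equilibrium correspondence on this space is upper hemicontinuous. That step uses
a sequential criterion for hemicontinuity, Berge's maximum theorem for the
continuity of a regret function, and weak convergence of auxiliary measures on an
enlarged space. Finally, Sanov's theorem is carried to the parameter space by the
contraction principle and exponential equivalence, and from there to a
non-Hausdorff space of sets by a second contraction.

We avoid these constructions by making two changes. First, a type-action
distribution already records its type distribution, as a marginal. We may
therefore forget which game an equilibrium came from, and replace the
correspondence by a decreasing sequence of closed sets of measures. Their
intersection is identified by passing to the limit in \eqref{eq:nash} for a single
agent, with no regret function. Second, the marginals of these sets yield one
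inclusion of events, \eqref{eq:inclusion}. Sanov's theorem gives the upper bound
from this inclusion and the lower bound from its complement.

Besides Sanov's theorem, we quote only Prokhorov's theorem and the Portmanteau
theorem, and all three are also used in \cite{LR}. Any proof must use or reprove
Sanov's theorem, which is the special case where $\X$ is a point. Our argument
also shows that Cournot-Nash equilibria that are not limits of finite-player
equilibria can be left out of the rate functions (Proposition \ref{pr:limit}).

Several of the underlying ideas are not new. The plan of combining Sanov's
theorem with the stability of equilibria under limits is that of \cite{LR}. This
stability, our Lemma \ref{le:nested}, is contained in
\cite[Proposition 3.2]{LR}, and versions of it go back to Green \cite{Green} and
Housman \cite{Housman}; see also \cite{CarmonaPodczeck}. Approximating points in
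the support of a weak limit is a familiar device in the theory of large economies
\cite{Hildenbrand}. Nested closed sets are a standard tool for large deviation
upper bounds \cite[Lemma 4.1.6]{DZ}, and our use of them is in the spirit of the
extended contraction principles of \cite{Garcia,Mariani}. None of these results is
assumed below.

\section{Statements of Main Results}

The results stated here are proved in Section \ref{se:proofs}, apart from a
routine measurability check in Appendix \ref{ap:measurable}. For a separable
metric space $S$, let $\P(S)$ be the set of Borel probability measures on $S$,
with the (metrizable) topology of weak convergence. Let
$\pi : \P(\W\times\X) \to \P(\W)$ be the continuous map that sends a measure to
its first marginal.

\begin{standingassumption*}
The game satisfies the following conditions.
\begin{enumerate}
\item $\X$ is a compact metric space.
\item $\W$ is a complete separable metric space.
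\item Each $\C(w) \subset \X$ is nonempty, and $\{(w,x) : x \in \C(w)\}$ is
closed. Whenever $w_k \to w$ and $y \in \C(w)$, there are points
$y_k \in \C(w_k)$ that converge to $y$ along a subsequence.
\item $F : \P(\W\times\X)\times\W\times\X \to \R$ is jointly continuous.
\end{enumerate}
\end{standingassumption*}

In \cite{LR} it is also assumed that $F$ is bounded and that every $n$-player
game has a Nash equilibrium. We will not need either condition.

Fix numbers $\epsilon_n \ge 0$ with $\epsilon_n \to 0$, and i.i.d.\ types
$W_1,W_2,\ldots$ with law $\lambda_0 \in \P(\W)$. Set
\[
\widehat{\NN}_n(\vec{w}) := \{e_n(\vec{w},\vec{x}) :
\vec{x} \text{ is an $\epsilon_n$-Nash equilibrium for } \vec{w}\},
\qquad \NN_n := \widehat{\NN}_n(W_1,\ldots,W_n).
\]
The relative entropy $H(\lambda|\lambda_0)$ equals
$\int \log(d\lambda/d\lambda_0)\,d\lambda$ if $\lambda \ll \lambda_0$, and
$\infty$ otherwise. We write $\overline{A}$ and $A^\circ$ for closure and
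interior, and set $\inf\emptyset = \infty$. As in \cite{LR}, a rate function is
called \emph{good} if its sub-level sets are compact.

\subsection{Cournot-Nash equilibria}

With a continuum of agents, one agent's deviation does not move the type-action
distribution. This leads to the following notion.

\begin{definition}\label{de:CN}
A measure $m \in \P(\W\times\X)$ is a \emph{Cournot-Nash equilibrium} if
$m$-almost every $(w,x)$ satisfies $x \in \C(w)$ and
\begin{equation}\label{eq:CN}
F(m,w,x) \le F(m,w,y) \quad \text{for all } y \in \C(w).
\end{equation}
The set of such measures is denoted by $\M$, and
$\M(\lambda) := \M \cap \pi^{-1}(\lambda)$ for $\lambda \in \P(\W)$.
\end{definition}

\subsection{Large deviations for sequences of equilibria}

The first statement combines Theorems 2.4 and 3.9 of \cite{LR}.

\begin{theorem}\label{th:sequence}
Let $\mu_n$ be random elements of $\P(\W\times\X)$ with $\mu_n \in \NN_n$ almost
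surely. For every Borel set $A \subset \P(\W\times\X)$,
\begin{align}
\limsup_{n\to\infty}\frac1n\log\PP(\mu_n \in A)
&\le -\inf\{H(\pi(m)|\lambda_0) : m \in \overline{A}\cap\M\},
\label{eq:seq-upper}\\
\liminf_{n\to\infty}\frac1n\log\PP(\mu_n \in A)
&\ge -\inf\{H(\lambda|\lambda_0) : \M(\lambda) \subset A^\circ\}.
\label{eq:seq-lower}
\end{align}
If $\M(\lambda)$ is a singleton whenever $\lambda \ll \lambda_0$, then also
\begin{equation}\label{eq:seq-unique}
\liminf_{n\to\infty}\frac1n\log\PP(\mu_n \in A)
\ge -\inf\{H(\pi(m)|\lambda_0) : m \in A^\circ\cap\M\}.
\end{equation}
In that case $\{\mu_n\}$ satisfies an LDP with the good rate function that equals
$H(\pi(m)|\lambda_0)$ for $m \in \M$ and $\infty$ elsewhere.
\end{theorem}

\subsection{Large deviations for the set of equilibria}

Let $\CC$ be the collection of closed subsets of $\P(\W\times\X)$. We give it the
\emph{upper Vietoris topology}, which has as a base the sets
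$\{B \in \CC : B \subset O\}$ with $O \subset \P(\W\times\X)$ open. Each
$\M(\lambda)$ belongs to $\CC$ by Lemma \ref{le:nested}, and $\NN_n$ is a Borel
random element of $\CC$ by Lemma \ref{le:measurable}. The main theorem of
\cite{LR} is the following. It appears there as Theorem 2.7 for $\epsilon_n = 0$
and as Theorem 3.6 in general.

\begin{theorem}\label{th:set}
For every Borel set $\UU \subset \CC$,
\begin{align}
\limsup_{n\to\infty}\frac1n\log\PP(\NN_n \in \UU)
&\le -\inf\{H(\lambda|\lambda_0) : \M(\lambda) \in \overline{\UU}\},
\label{eq:set-upper}\\
\liminf_{n\to\infty}\frac1n\log\PP(\NN_n \in \UU)
&\ge -\inf\{H(\lambda|\lambda_0) : \M(\lambda) \in \UU^\circ\}.
\label{eq:set-lower}
\end{align}
Thus $\{\NN_n\}$ satisfies an LDP on $\CC$ with rate function
$J(B) := \inf\{H(\lambda|\lambda_0) : \M(\lambda) = B\}$. Moreover, $J$ is good.
\end{theorem}

\section{Proofs of main results and an extension}\label{se:proofs}

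Section \ref{se:nested} is deterministic and contains the two lemmas we need. The
theorems are proved in Section \ref{se:ldp} and sharpened in Section
\ref{se:extension}.

\subsection{A decreasing sequence of closed sets}\label{se:nested}

For $k \ge 1$, pool the equilibria of all games with at least $k$ agents, the
nonatomic games included:
\begin{equation}\label{eq:K}
E_k := \M \cup \bigcup_{n \ge k}\ \bigcup_{\vec{w} \in \W^n}
\widehat{\NN}_n(\vec{w}), \qquad K_k := \overline{E_k}.
\end{equation}

\begin{lemma}\label{le:nested}
The sets $K_k$ decrease to $\M$. In particular, $\M$ is closed.
\end{lemma}

\begin{proof}
Clearly $K_k \supset K_{k+1} \supset \M$. Let $m \in \bigcap_k K_k$, and choose
$m_k \in E_k$ with $m_k \to m$. For each $k$ there are $u_k \in [0,1/k]$ and a
Borel set $S_k$ with $m_k(S_k) = 1$ such that every $(w,x) \in S_k$ satisfies
$x \in \C(w)$ and
\begin{equation}\label{eq:deviation}
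F(m_k,w,x) \le F\big(m_k + u_k(\delta_{(w,y)} - \delta_{(w,x)}),w,y\big)
+ \sup_{n \ge k}\epsilon_n \quad \text{for all } y \in \C(w).
\end{equation}
Indeed, if $m_k \in \M$, use Definition \ref{de:CN} and $u_k = 0$. Otherwise $m_k$
comes from a game with $n \ge k$ agents, and we use \eqref{eq:nash}, with
$u_k = 1/n$ and $S_k$ the set of atoms of $m_k$. In both cases the measure on the
right of \eqref{eq:deviation} is a probability measure.

Fix $(w,x)$ in the support of $m$. By the Portmanteau theorem, every open ball $U$
centered at $(w,x)$ satisfies $\liminf_k m_k(U) \ge m(U) > 0$, and so meets $S_k$
for all large $k$. Hence there are $(w_k,x_k) \in S_k$ converging to $(w,x)$, and
$x \in \C(w)$ by assumption (3). Given $y \in \C(w)$, the same assumption provides
$y_k \in \C(w_k)$ with $y_k \to y$ along a subsequence. Apply \eqref{eq:deviation}
to $(w_k,x_k,y_k)$. Since $u_k \to 0$, the measures on both sides converge to $m$,
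and continuity of $F$ gives $F(m,w,x) \le F(m,w,y)$. The support of $m$ has full
measure because $\W\times\X$ is separable, so $m \in \M$.
\end{proof}

The second lemma is a standard fact about marginals.

\begin{lemma}\label{le:proper}
Under $\pi$, images of closed sets are closed and preimages of compact sets are
compact.
\end{lemma}

\begin{proof}
As $\pi$ is continuous, it suffices to show that $\{m_j\}$ has a convergent
subsequence whenever $\{\pi(m_j)\}$ converges. By Prokhorov's theorem
$\{\pi(m_j)\}$ is tight. Since $\X$ is compact, $\{m_j\}$ is tight as well, and
Prokhorov's theorem supplies the subsequence.
\end{proof}

It follows that, for every closed set $A \subset \P(\W\times\X)$,
\begin{equation}\label{eq:projection}
\bigcap_{k \ge 1} \pi(A \cap K_k) = \pi(A \cap \M).
\end{equation}
Indeed, $\lambda$ belongs to the left side exactly when the decreasing compact
sets $\pi^{-1}(\lambda) \cap A \cap K_k$ are all nonempty. This happens exactly
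when their intersection $\pi^{-1}(\lambda) \cap A \cap \M$ is nonempty.

\subsection{Proofs of the large deviation results}\label{se:ldp}

Let $L_n := \frac1n\sum_{i=1}^n\delta_{W_i}$. We use Sanov's theorem in the
following form (see \cite[Theorem 6.2.10]{DZ} and \cite[Lemma 1.4.3(c)]{DE}). The
set $Q_c := \{\lambda \in \P(\W) : H(\lambda|\lambda_0) \le c\}$ is compact for
each $c \in \R$, and for each closed set $D \subset \P(\W)$,
\begin{align}
\limsup_{n\to\infty}\frac1n\log\PP(L_n \in D)
&\le -\inf_{\lambda \in D}H(\lambda|\lambda_0), \label{eq:sanov-upper}\\
\liminf_{n\to\infty}\frac1n\log\PP(L_n \notin D)
&\ge -\inf_{\lambda \notin D}H(\lambda|\lambda_0). \label{eq:sanov-lower}
\end{align}

\begin{proof}[Proof of Theorem \ref{th:set}]
Let $\FF \subset \CC$ be closed. Its complement is a union of basic open sets, so
there is a family of closed sets $A_\alpha \subset \P(\W\times\X)$ such that
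\[
\FF = \{B \in \CC : B \cap A_\alpha \neq \emptyset \text{ for all } \alpha\}.
\]
Define subsets of $\P(\W)$ by
\[
T_k := \bigcap_\alpha \pi(A_\alpha \cap K_k), \qquad
T := \bigcap_\alpha \pi(A_\alpha \cap \M) = \{\lambda : \M(\lambda) \in \FF\},
\]
where an intersection over no indices is $\P(\W)$. The sets $T_k$ are closed by
Lemma \ref{le:proper}, and they decrease to $T$ by \eqref{eq:projection}. For
$n \ge k$, every element of $\NN_n$ lies in $K_k$ and has first marginal $L_n$.
Therefore
\begin{equation}\label{eq:inclusion}
\{\NN_n \in \FF\} \subset \{L_n \in T_k\} \quad \text{for all } n \ge k.
\end{equation}

For the upper bound, take $\FF = \overline{\UU}$, and let
$c < \inf_{\lambda \in T}H(\lambda|\lambda_0)$. The compact sets $T_k \cap Q_c$
decrease to the empty set, so one of them is empty. For that $k$,
\eqref{eq:inclusion} and \eqref{eq:sanov-upper} give
\[
\limsup_{n\to\infty}\frac1n\log\PP(\NN_n \in \UU)
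\le \limsup_{n\to\infty}\frac1n\log\PP(L_n \in T_k) \le -c.
\]
This proves \eqref{eq:set-upper}.

For the lower bound, take $\FF = \CC\setminus\UU^\circ$, and let $\lambda$ satisfy
$\M(\lambda) \in \UU^\circ$. Then $\lambda \notin T$, so $\lambda \notin T_k$ for
some $k$. Taking complements in \eqref{eq:inclusion} and using
\eqref{eq:sanov-lower}, we get
\[
\liminf_{n\to\infty}\frac1n\log\PP(\NN_n \in \UU)
\ge \liminf_{n\to\infty}\frac1n\log\PP(L_n \notin T_k)
\ge -H(\lambda|\lambda_0).
\]
This proves \eqref{eq:set-lower}.

It remains to see that $J$ is good. Since $T$ is closed for every closed $\FF$, the
map $\lambda \mapsto \M(\lambda)$ is continuous. Hence
$\{\M(\lambda) : \lambda \in Q_c\}$ is compact in $\CC$. A nonempty set
$\M(\lambda)$ determines $\lambda$, so $\{J \le c\}$ consists of this compact set
and at most one further point, namely $\emptyset$. It is therefore compact.
\end{proof}

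\begin{proof}[Proof of Theorem \ref{th:sequence}]
Because $\mu_n \in \NN_n$ almost surely,
\[
\PP(\NN_n \subset A^\circ) \le \PP(\mu_n \in A)
\le \PP(\NN_n \cap \overline{A} \neq \emptyset).
\]
Apply \eqref{eq:set-upper} to the closed set
$\{B \in \CC : B \cap \overline{A} \neq \emptyset\}$ to get \eqref{eq:seq-upper},
and \eqref{eq:set-lower} to the open set $\{B \in \CC : B \subset A^\circ\}$ to get
\eqref{eq:seq-lower}. Under the uniqueness assumption, any $m \in A^\circ \cap \M$
with $H(\pi(m)|\lambda_0) < \infty$ satisfies
$\M(\pi(m)) = \{m\} \subset A^\circ$, so \eqref{eq:seq-lower} implies
\eqref{eq:seq-unique}. The sub-level sets of the rate function are the sets
$\M \cap \pi^{-1}(Q_c)$, which are compact by Lemmas \ref{le:nested} and
\ref{le:proper}.
\end{proof}

\begin{remark}
Under the existence assumption of \cite{LR}, neither $\NN_n$ nor $\M(\lambda)$ is
ever empty. Indeed, the closed set $\pi(K_k)$ then contains all empirical measures
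of at least $k$ points, which are dense in $\P(\W)$. So \eqref{eq:projection} gives
$\pi(\M) = \P(\W)$. In this case one may remove $\emptyset$ from $\CC$ without
changing the proofs.
\end{remark}

\subsection{Discarding equilibria that are not limits}\label{se:extension}

A nonatomic game may have equilibria that are not limits of exact finite-player
equilibria; see \cite{Carmona,NST} for this phenomenon in related models. The proof
above allows us to ignore them. Define $K_k^*$ as in \eqref{eq:K}, but with $\M$
left out of the union, and set
\[
\M^* := \bigcap_{k \ge 1}K_k^* \subset \M, \qquad
\M^*(\lambda) := \M^* \cap \pi^{-1}(\lambda).
\]

\begin{proposition}\label{pr:limit}
Theorems \ref{th:sequence} and \ref{th:set} remain true with $\M^*$ in place of
$\M$ throughout.
\end{proposition}

\begin{proof}
After Lemma \ref{le:nested}, we used only that the sets $K_k$ are closed, decrease
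to $\M$, and contain $\NN_n$ for $n \ge k$. The sets $K_k^*$ and $\M^*$ have these
properties by definition.
\end{proof}

The resulting bounds are at least as sharp as the original ones, and the
uniqueness condition can hold for $\M^*$ while failing for $\M$. For example, let
$\C(w) = \X = \{0,1\}$, $\epsilon_n = 0$ and
$F(m,w,x) = x\,|m(\W\times\{1\}) - p|$, where $p \in (0,1)$ is irrational. In a
finite game, action $1$ always has positive cost and action $0$ is free, so
$\M^*(\lambda) = \{\lambda\otimes\delta_0\}$. However, $\M(\lambda)$ also contains
$\lambda\otimes((1-p)\delta_0 + p\delta_1)$.

\appendix

\section{Measurability of the set of equilibria}\label{ap:measurable}

The following fact about a fixed number of agents ensures that the probabilities
in Theorem \ref{th:set} are defined.

\begin{lemma}\label{le:measurable}
For each $n$, the sets $\widehat{\NN}_n(\vec{w})$ are compact, and
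$\widehat{\NN}_n : \W^n \to \CC$ is continuous.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of pairs $(\vec{w},\vec{x})$ such that $\vec{x}$ is an
$\epsilon_n$-Nash equilibrium for $\vec{w}$. Suppose
$(\vec{w}^{\,j},\vec{x}^{\,j}) \in \Gamma$ converge to $(\vec{w},\vec{x})$. By
assumption (3), $x_i \in \C(w_i)$ for each $i$, and each $y \in \C(w_i)$ is a
subsequential limit of points $y^j \in \C(w_i^j)$. Since $e_n$ and $F$ are
continuous, \eqref{eq:nash} passes to the limit. Thus $\Gamma$ is closed.

Now $\widehat{\NN}_n(\vec{w})$ is the image under $e_n$ of the compact set
$\Gamma \cap (\{\vec{w}\}\times\X^n)$, so it is compact. For open $O$, the set
$\{\vec{w} : \widehat{\NN}_n(\vec{w}) \not\subset O\}$ is the projection to $\W^n$
of the closed set $\Gamma\setminus e_n^{-1}(O)$. It is closed because $\X^n$ is
compact, and continuity follows.
\end{proof}

\end{document}
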